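\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\Res}{\operatorname{Res}}

\title{Inversion and Plancherel Theorems for the Fourier Transform\\ on Quantum Euclidean Space}
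\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two Fourier transforms on quantum Euclidean space, built from Jackson's first and second $q$-Bessel functions, are known to be mutually inverse on polynomials times $q$-Gaussians. We find the exact range of validity of this inversion. For a function in $L^\sigma$, $1\le\sigma<\infty$, the inversion formula holds in a ball if and only if the function is analytic there. This is also equivalent to convergence of the inversion integral on two different $q$-lattices, and one lattice does not suffice. For the opposite composition of the underlying $q$-Hankel transforms we give a necessary and sufficient condition with no a priori restriction on the function. Finally, we show that the Fourier transform is unitary from the whole of $L^2$ onto an explicit space of meromorphic functions.
\end{abstract}

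\section{Introduction}

Fourier theory on quantum spaces was set up by Kempf and Majid \cite{KM} in the language of braided Hopf algebras; see also \cite{Wa}. The algebraic inversion formula does not say for which functions the integrals exist. For the quantum Euclidean space $\R^m_q$, $0<q<1$, Coulembier \cite{Co} made the two transforms explicit. On each spherical component they are $q$-Hankel transforms, with Jackson's first and second $q$-Bessel functions as kernels. He proved that they are mutually inverse on polynomials times $q$-Gaussians. He also obtained a Parseval identity on the abstract Hilbert space of the harmonic oscillator, after composing the transform with an identification of two realizations of that space. Here we determine when the inversion formulas hold, and we prove a Plancherel theorem on the $L^2$-space of the invariant integral of Steinacker \cite{St}.

The closest earlier results concern the braided line, which is the case $m=1$. Koornwinder \cite{Ko} proved inversion there for polynomials times $q$-Gaussians. Carnovale \cite{Ca} extended it to a $q$-Gaussian times entire functions of restricted $q$-exponential growth. Olshanetsky and Rogov \cite{OR} state an inversion theorem for all rapidly decreasing lattice functions, but the integral with the entire kernel does not converge on that whole class, see Remark~\ref{remOR}. The second $q$-Hankel transform also has a large kernel, as observed in \cite{Co} on the basis of \cite{CKK}. Some restriction on the functions is therefore unavoidable.

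Our main result, Theorem~\ref{main}, identifies this restriction in every dimension. It applies to a class containing all the spaces $L^\sigma$, $1\le\sigma<\infty$. The Fourier inversion formula holds in a ball exactly when the function is analytic in that ball. No Gaussian factor, support condition or growth condition in the complex domain is needed, and the function may have infinitely many spherical components. The theorem includes an analogue of the classical rule that inversion holds as soon as the inversion integral converges absolutely. The rule is true if the integral converges on two different lattices, and Proposition~\ref{onelattice} shows that it is false for one. Theorem~\ref{second} treats the other composition, one spherical component at a time, for every function on which the transform converges. It yields the largest pair of spaces on which the two $q$-Hankel transforms are mutually inverse.

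Theorem~\ref{Planch} is the Plancherel theorem. The transform maps $L^2$ unitarily onto a space of meromorphic functions which is, up to a theta factor, a sum of Bargmann--Fock spaces of the cylinder, see e.g.\ \cite{GI}. The norm contains a Gaussian weight in the spherical degree. The same weight, coming from the ribbon element, was used by Fiore \cite{Fi} to make the partial derivatives antihermitian. Proposition~\ref{real} shows that the unweighted Plancherel identity fails on every real lattice.

The proofs factor both transforms through the Hahn--Exton $q$-Hankel transform of Koornwinder and Swarttouw \cite{KS}. The other factor is the discrete $q$-Laplace transform with theta kernel from $q$-Borel--Laplace summation \cite{RZ,Zh}; for its use with basic hypergeometric series see e.g.\ \cite{Mo}. The identity between kernels behind the factorization is an instance of that method, and we claim no novelty for it. A link between the braided line and the $q$-Borel transform was already noted in \cite{Ca}.

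Section~\ref{prel} recalls the special functions and the transforms. Section~\ref{hankel} contains the radial theory, with estimates that are uniform in the order where needed. Section~\ref{inv} proves the inversion theorem on $\R^m_q$, and Section~\ref{hilb} the Plancherel theorem.

\section{Preliminaries}\label{prel}

\subsection{$q$-calculus}

Put $p=q^2$ and $(a)_j=\prod_{i=0}^{j-1}(1-ap^i)$ for $0\le j\le\infty$. The letters $c$, $C$ denote positive constants that may change from line to line. A sequence $(c_j)$ is called \emph{negligible} if $|c_j|^{1/j}\to0$ as $j\to+\infty$. The theta function
\begin{equation}\label{theta}
\theta(x)=\sum_{n\in\Z}p^{n(n-1)/2}x^n=(p)_\infty(-x)_\infty(-p/x)_\infty
\end{equation}
has simple zeros at $-p^\Z$ and satisfies
\begin{equation}\label{quasi}
\theta(p^nx)=p^{-n(n-1)/2}x^{-n}\theta(x),\qquad \theta(p/x)=\theta(x),
\end{equation}
see \cite{GR}. Thus $|\theta(x)|/\theta(|x|)$ is invariant under $x\mapsto px$. For each $\varrho>0$ outside $p^\Z$ there is therefore a constant $c$ with
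\begin{equation}\label{circle}
c\,\theta(|x|)\le|\theta(x)|\le\theta(|x|)\qquad\text{for all } |x|\in\varrho p^\Z.
\end{equation}

For $\nu\ge-\frac12$ put $\omega=p^{\nu+1}\le q$ and
\[
a_j=\frac{(\omega p^j)_\infty}{(p)_\infty(p)_j}.
\]
These numbers lie between two positive constants independent of $j$ and $\nu$. Up to normalization, the three $q$-Bessel functions of order $\nu$ are
\[
K_1(z)=\sum_{j\ge0}a_j(-z)^j,\qquad
K_2(z)=\sum_{j\ge0}a_jp^{j^2}(-\omega z)^j,\qquad
K_3(z)=\sum_{j\ge0}a_jp^{j(j+1)/2}(-z)^j .
\]
The last two are entire. The first is continued beyond $|z|<1$ by \cite[Exercise 1.24]{GR}
\begin{equation}\label{Hahn}
K_1(z)=K_2(z/p)/(-z)_\infty .
\end{equation}
Write $\kappa(n)=K_3(p^n)$. By \cite[Remark 2.4 and Proposition 2.5]{KS}, $\kappa$ is bounded and
\begin{gather}
|\kappa(-i)|\le Cp^{i(i-1)/2}\qquad(i\ge0),\label{kappa}\\
\sum_{n\in\Z}\kappa(n)w^n=\chi(w):=\frac{(\omega/w)_\infty}{(w)_\infty}\qquad(0<|w|<1).\label{chi}
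\end{gather}
The meromorphic function $\chi$ satisfies $\chi(w)\chi(\omega/w)=1$. Comparing coefficients gives
\begin{equation}\label{orth}
\sum_{n\in\Z}\omega^{n+i}\kappa(n+i)\kappa(n+j)=\delta_{ij}.
\end{equation}

\subsection{Functions on $\R^m_q$}

We need the following facts, see \cite{Co,St}. The norm squared $\mathbf{x}^2$ is central. The polynomials on $\R^m_q$ decompose as $\bigoplus_{i,k}\mathbf{x}^{2i}\cS_k$, where $\cS_k$ is the finite-dimensional space of harmonic polynomials of degree $k$. The invariant integral over the quantum sphere defines an inner product for which the $\cS_k$ are mutually orthogonal. We write $|\cdot|$ for the norm on $\cS_k$ and $\|\cdot\|$ for the norm on the completion $L^2(\mathbb S^{m-1}_q)$ of $\bigoplus_k\cS_k$.

A function on $\R^m_q$ assigns an element $f(r)\in L^2(\mathbb S_q^{m-1})$ to each radius $r\in q^\Z$. Its components $f_k:p^\Z\to\cS_k$ are defined by
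\[
f(r)=\sum_{k\ge0}r^kf_k(r^2).
\]
The space $L^\sigma$ is defined by $\sum_nq^{nm}\|f(q^n)\|^\sigma<\infty$. For $\sigma=2$ this is the Hilbert space of the invariant integral with a radial Jackson sum. We work in the larger space
\[
\cX=\Big\{f:\ \sum_{n\in\Z}\min(1,q^{nm})\,\|f(q^n)\|<\infty\Big\}.
\]
It contains $L^\sigma$ for $1\le\sigma<\infty$: use H\"older's inequality for $n\ge0$, and $\|f(q^n)\|\le Cq^{-nm/\sigma}$ for $n<0$.

\begin{definition}
Let $0<\rho\le\infty$. A function $f$ is \emph{analytic in the ball of radius $\rho$} if there are homogeneous polynomials $P_n$ of degree $n$ such that $\sum_n\|P_n\|r^n<\infty$ for all $r<\rho$, and $f(r)=\sum_nr^nP_n$ for all $r\in q^\Z$ with $r<\rho$.
\end{definition}

Write $P_n=\sum_{k+2i=n}\mathbf{x}^{2i}c_{k,i}$ with $c_{k,i}\in\cS_k$. Since $\|P_n\|\le\sum_{k+2i=n}|c_{k,i}|\le(n+1)\|P_n\|$, analyticity means that
\begin{equation}\label{analytic}
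f_k(p^n)=\sum_{i\ge0}c_{k,i}\,p^{ni}\quad(q^n<\rho),\qquad\sum_{k,i}|c_{k,i}|\,r^{k+2i}<\infty\quad(r<\rho).
\end{equation}

\subsection{The Fourier transforms}

For $f$ on $p^\Z$, and $g$ on a lattice $bp^\Z$ with $b>0$, the two $q$-Hankel transforms of order $\nu$ are
\[
\bH f(v)=\sum_{n\in\Z}\omega^nK_1(p^nv)f(p^n),\qquad
\cH_bg(u)=\frac{\theta(b)}{\theta(b\omega)}\sum_{l\in\Z}\omega^lK_2(bp^lu)\,g(bp^l).
\]
By \eqref{quasi}, $\cH_b$ depends only on the lattice $bp^\Z$. On the $k$-th component we take $\nu=\nu_k=\frac m2+k-1$. The Fourier transforms are given by Bochner's relations
\[
(\bF^\pm f)_k=(\pm\ii)^k\,\bH f_k,\qquad(\cF_b^\pm g)_k=(\pm\ii)^k\,\cH_bg_k .
\]
We regard $\bF^\pm f$ as the family of its components.

These are the transforms of \cite[Sections 3--5]{Co} in rescaled coordinates. In the notation used there, $\mu=1+q^{2-m}$, $r$ and $t$ are the two radial variables, and $\beta$, $\gamma$ fix the lattices. Put
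\[
u=\frac{(1-p)\beta r^2}{\mu},\qquad v=\frac{(1-p)t^2}{\mu\beta},\qquad b=\frac{(1-p)\gamma^2}{\mu\beta}.
\]
Ramanujan's ${}_1\psi_1$ sum evaluates the normalizing constant $d$ of \cite{Co} as $q^{\nu(\nu+1)}b^{\nu+1}\theta(b\omega)/\theta(b)$. Writing out the Jackson integrals then gives $\bH{}^{q,\beta}_\nu=\beta^{-\nu-1}\bH$ and $d^{-1}\cH^{q,\gamma}_\nu=\beta^{\nu+1}\cH_b$. Here the first integral is taken over the whole lattice, as in the definition of the Fourier transform in \cite{Co}. After rescaling $\mathbf{x}$ and $\mathbf{y}$, only the reciprocal factors $\beta^{\mp m/2}$ remain, and we drop them. The inversion theorem of \cite{Co} says that $\cF_b^\mp$ inverts $\bF^\pm$ on the span $\overline{\mathcal V}$ of the functions
\begin{equation}\label{V}
\mathbf{x}^{2i}S(\mathbf{x})\,(p^N\mathbf{x}^2)_\infty,\qquad S\in\cS_k,\quad i,k,N\ge0 .
\end{equation}

\section{The $q$-Hankel transforms}\label{hankel}

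In this section functions take values in a finite-dimensional Hilbert space. We say that $\bH f$, or $\cH_bg$, \emph{converges} if its series converges absolutely for every positive argument. We use the generating functions
\[
\wh f(w)=\sum_{n\in\Z}f(p^n)w^n,\qquad\wh g_b(w)=\sum_{l\in\Z}g(bp^l)w^l .
\]

\subsection{Convergence}

The kernel $K_2$ oscillates on $\R^+$. The first lemma shows that its zeros do not help convergence.

\begin{lemma}\label{lower}
For each $\tau>1$ there are a finite set $Y\subset(1,\tau)$ and a constant $c>0$, both independent of $\nu$, such that $\sum_{y\in Y}|K_2(xy)|\ge c\,K_2(-x)$ for all $x>0$.
\end{lemma}

\begin{proof}
Let $n$ maximize $t_j=p^{j^2}(\omega x)^j$ over $j\ge0$. We have $t_{n+i}/t_n=p^{i^2}(p^{2n}\omega x)^i$. Comparing $t_n$ with its neighbours gives $t_{n+i}\le p^{i^2-|i|}t_n$ for all $i\ge-n$. Hence $K_2(-x)\le Ct_n$ and
\[
K_2(xy)=a_nt_n(-y)^n\phi(y),\qquad\phi(y)=\sum_{i\in\Z}\phi_iy^i,\quad\phi_0=1,\quad|\phi_i|\le Cp^{i^2-|i|},
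\]
with $C$ independent of $x$ and $\nu$. The Laurent series satisfying these conditions form a compact set of holomorphic functions on $\C^*$. None of them vanishes identically on $(1,\tau)$. By compactness there is a finite $Y\subset(1,\tau)$ such that $\sum_{y\in Y}|\phi(y)|$ has a positive minimum on this set. Since $y^n\ge1$, the lemma follows.
\end{proof}

For $s>0$ define the majorant
\begin{equation}\label{Mb}
M_b(g;s)=\frac{\theta(b)}{\theta(b\omega)}\sum_l\omega^lK_2(-bp^ls)\,|g(bp^l)|
=\sum_{j\ge0}a_jp^{j(j+1)/2}s^j\,\frac{\theta(b)\,\wh{|g|}_b(\omega p^j)}{\theta(b\omega p^j)} .
\end{equation}
The second form follows from \eqref{quasi}. If $M_b(g;s)<\infty$, the same computation gives
\begin{equation}\label{Taylor}
\cH_bg(u)=\sum_{j\ge0}a_jp^{j(j+1)/2}(-u)^j\,\frac{\theta(b)\,\wh g_b(\omega p^j)}{\theta(b\omega p^j)}\qquad(|u|\le s).
\end{equation}

\begin{lemma}\label{domain}
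\begin{itemize}
\item[$(i)$] $\bH f$ converges if and only if $\sum_{n\ge0}\omega^n|f(p^n)|<\infty$ and $p^{l^2/4}f(p^{-l})$ is negligible.
\item[$(ii)$] $\cH_bg$ converges if and only if $M_b(g;s)<\infty$ for all $s$. This holds if and only if $\sum_{l\ge0}\omega^l|g(bp^l)|<\infty$ and $p^{-l^2/4}g(bp^{-l})$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $x>0$ and $l\to+\infty$, completing the square in the series for $K_2$ gives
\[
K_2(-p^{-l}x)\asymp p^{-l^2/4}(\omega x)^{l/2}.
\]
Together with Lemma~\ref{lower} and $|K_2(x)|\le K_2(-x)$ this proves $(ii)$. We also have $(-p^{-l}x)_\infty\asymp p^{-l(l+1)/2}x^l$. By \eqref{Hahn} and Lemma~\ref{lower} with $\tau=1/p$, for fixed $v>0$,
\[
|K_1(p^{-l}v)|\le Cp^{l^2/4}(\omega/v)^{l/2},\qquad\sum_{y\in Y}|K_1(p^{-l}vy)|\ge c\,p^{l^2/4+l}(\omega/v)^{l/2}.
\]
As $v$ is arbitrary and $K_1(0)\ne0$, this proves $(i)$.
\end{proof}

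\begin{remark}\label{remOR}
For $\nu=-\frac12$, $K_2(x^2)$ is a multiple of the real part of $(\ii qx;q)_\infty$. By Lemma~\ref{lower} it is unbounded on $\R$, contrary to the bound used in \cite[Proposition 2.2]{OR}. By Lemma~\ref{domain}, decay faster than every power does not make $\cH_bg$ converge.
\end{remark}

\subsection{Factorization}

For functions on $p^\Z$, define the Hahn--Exton transform and the $q$-Laplace transform by
\begin{gather}
\cU f(u)=\sum_n\omega^nK_3(p^nu)f(p^n),\nonumber\\
\cL h(v)=\sum_n\frac{h(p^n)}{\theta(p^{-n}v)}=\frac1{\theta(v)}\sum_np^{n(n+1)/2}h(p^n)v^{-n}.\label{Lap}
\end{gather}
On lattices both are convolutions. By \eqref{chi}, \eqref{theta} and \eqref{quasi},
\begin{equation}\label{mult}
\wh{\cU f}(w)=\chi(w)\wh f(\omega/w)\quad(0<|w|<1),\qquad
\wh{(\cL h)}_b(w)=\frac{\theta(bw)}{\theta(b)}\,\wh h(w),
\end{equation}
whenever the generating function on the right converges absolutely. The majorant for $\cU$ is
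\[
M(h;s)=\sum_n\omega^nK_3(-p^ns)\,|h(p^n)|=\sum_{j\ge0}a_jp^{j(j+1)/2}s^j\,\wh{|h|}(\omega p^j).
\]

\begin{lemma}\label{factor}
\begin{itemize}
\item[$(i)$] If $\bH f$ converges, then $h=\cU f$ converges absolutely on $p^\Z$, the Laurent series in \eqref{Lap} converges on $\C^*$, and $\bH f=\cL h$ on $\C^*\setminus(-p^\Z)$.
\item[$(ii)$] If $M(h;s)<\infty$, then for every $b$ we have $M_b(\cL h;s)\le M(h;s)$ and $\cH_b\cL h(u)=\cU h(u)$ for $|u|\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<|z|<1$, the coefficient of $z^{-n}$ in $\theta(z)K_1(z)$ is
\[
\sum_j(-1)^ja_jp^{(n+j)(n+j+1)/2}=p^{n(n+1)/2}\kappa(n).
\]
By analytic continuation, $K_1(z)=\sum_i\kappa(i)/\theta(p^{-i}z)$ on $\C^*\setminus(-p^\Z)$. Let $K^*(z)$ be the same sum with $|\kappa(i)|$, for $z>0$. It is bounded, because $\sum_i1/\theta(p^{-i}z)=1$. From \eqref{quasi}, \eqref{kappa} and $\frac12i^2+\frac12(l-i)^2=\frac14l^2+(i-\frac l2)^2$ we get $K^*(p^{-l}v)\le C^lp^{l^2/4}$ for fixed $v>0$ and $l\ge1$. By Lemma~\ref{domain}$(i)$, the double series
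\[
\bH f(v)=\sum_{n,j}\frac{\omega^n\kappa(n+j)f(p^n)}{\theta(p^{-j}v)}
\]
converges absolutely for $v>0$. By \eqref{quasi} it then does so for all $v\in\C^*\setminus(-p^\Z)$. Summing over $n$ first proves $(i)$.

For $(ii)$, use $|\cL h|\le\cL|h|$ on $\R^+$ and insert \eqref{mult} into \eqref{Mb} and \eqref{Taylor}.
\end{proof}

The radial counterpart of $\cX$ is the space $X_\nu$ of functions with $\sum_n\min(1,\omega^n)|f(p^n)|<\infty$. By Lemma~\ref{domain}, $\bH f$ converges for $f\in X_\nu$.

\begin{lemma}\label{invol}
Let $f\in X_\nu$ and $h=\cU f$. Then $\sum_{n\ge0}\omega^n|h(p^n)|<\infty$, $h(p^n)$ is bounded for $n<0$, and $\cU h=f$ on $p^\Z$ with absolute convergence.
\end{lemma}

\begin{proof}
Split the sum $\sum_i\omega^i|\kappa(n+i)|\,|f(p^i)|$ at $i=0$. The part with $i\ge0$ is bounded in $n$. The part with $i<0$, multiplied by $\omega^n$, is a convolution of two summable sequences and hence summable. This gives the first two claims. It also shows that $\sum_{n,i}\omega^{n+i}\kappa(n+j)\kappa(n+i)f(p^i)$ converges absolutely. By \eqref{orth} its sum is $f(p^j)$.
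\end{proof}

\subsection{Inversion}

The next two lemmas contain the two directions of the main theorem.

\begin{lemma}\label{estimate}
Let $f\in X_\nu$ and $p^N<s<p^{N-1}$. Suppose that $f(p^n)=\sum_{i\ge0}c_ip^{ni}$ for $n\ge N$, where $\sum_i|c_i|s^i<\infty$. Then
\[
M(\cU f;s)\le C\Big(\sum_{i\ge0}|c_i|s^i+\sum_{n<N}|f(p^n)|\Big),
\]
where $C$ depends only on $p$ and $s$.
\end{lemma}

\begin{proof}
Let $\delta_n$ be the indicator function of $p^n$. Let $e_i(p^n)=p^{ni}$ for $n\ge N$, and $e_i(p^n)=0$ otherwise. Then $f=\sum_ic_ie_i+\sum_{n<N}f(p^n)\delta_n$, with convergence in $X_\nu$. It therefore suffices to bound $M(\cU\delta_n;s)$ by $C$ and $M(\cU e_i;s)$ by $Cs^i$. With $z=\omega/w$, formula \eqref{mult} gives
\[
\wh{\cU\delta_n}(w)=\frac{z^n(z)_\infty}{(w)_\infty},\qquad
\wh{\cU e_i}(w)=\frac{(zp^i)^N}{(w)_\infty}\prod_{j\ge0,\ j\ne i}(1-zp^j).
\]
The second formula holds at first for $\omega<|w|<1$. It extends to $0<|w|<1$ because its right-hand side is holomorphic there.

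Replacing each factor $1-zp^j$ by $1+zp^j$ majorizes the Laurent coefficients. Evaluate the majorants at $w=\omega p^j$, that is, at $z=p^{-j}$. There $(w)_\infty\ge(q)_\infty$, and $p^{j(j+1)/2}(-p^{-j})_\infty=(-p)_j(-1)_\infty$ is bounded. For $n<N$ we obtain
\[
M(\cU\delta_n;s)\le C\sum_{j\ge0}(s/p^{N-1})^j,\qquad
M(\cU e_i;s)\le C\sum_{j\ge0}\frac{s^jp^{(i-j)N}}{1+p^{i-j}}\le Cs^i\sum_{d\in\Z}\frac{(s/p^N)^d}{1+p^{-d}} .
\]
Both series converge, since $1<s/p^N<1/p$.
\end{proof}

\begin{lemma}\label{two}
Let $f\in X_\nu$, $g=\bH f$ and $b_1/b_2\notin p^\Z$. Suppose that $M_{b_1}(g;s_1)$ and $M_{b_2}(g;s_2)$ are finite for some $s_1,s_2>0$. Then $M(\cU f;s)<\infty$ for all $s<s_1$.
\end{lemma}

\begin{proof}
Write $h=\cU f=h_++h_-$, where $h_+$ is supported on the $p^n$ with $n\ge0$ and $h_-$ on those with $n<0$. By Lemma~\ref{invol}, $\wh h_+$ converges absolutely for $|w|\le\omega$, and $\wh h_-$ for $|w|>1$.

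Let $b$ be $b_1$ or $b_2$. By \eqref{Mb}, $\wh g_b$ converges absolutely for $0<|w|\le\omega$. By \eqref{mult} so does the generating function of $\cL h_+$ on $bp^\Z$, and hence that of $\cL h_-=g-\cL h_+$. The latter also converges for $|w|>1$, with sum $\theta(bw)\wh h_-(w)/\theta(b)$. Being a Laurent series, it converges on all of $\C^*$. So $\wh h_-$ continues meromorphically to $\C^*$, with poles only in $-b^{-1}p^\Z$. These sets are disjoint for $b_1$ and $b_2$, so there are no poles. It follows that $\wh h$ converges absolutely for $0<|w|\le\omega$, where it equals $\theta(b)\wh g_b(w)/\theta(bw)$.

Now take $b=b_1$ and $G=\wh{|g|}_b$. By \eqref{Mb} and \eqref{quasi}, $G(\omega p^j)\le Cp^{-j^2}(b\omega s_1)^{-j}$. Choose $0<\delta<1$ with $s<p^\delta s_1$ and $b\omega p^\delta\notin p^\Z$. H\"older's inequality gives
\[
G(\omega p^{j+\delta})\le G(\omega p^j)^{1-\delta}G(\omega p^{j+1})^\delta\le Cp^{-j^2-2j\delta}(b\omega s_1)^{-j}.
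\]
On the circle $|w|=\omega p^{j+\delta}$ we have $|\theta(bw)|\ge c\,p^{-j(j-1)/2}(b\omega p^\delta)^{-j}$ by \eqref{circle}. On that circle, therefore,
\[
|\wh h(w)|\le B_j:=Cp^{-j(j+1)/2}(p^\delta s_1)^{-j}.
\]
Cauchy's estimate gives $|h(p^n)|(\omega p^j)^n\le p^{-n\delta}B_j$, which is summable over $n<0$. The terms of $\wh{|h|}(\omega p^j)$ with $n\ge0$ have a sum bounded in $j$. Thus $\wh{|h|}(\omega p^j)\le C(1+B_j)$, and $M(h;s)<\infty$.
\end{proof}

We turn to the composition $\bH\cH_b$. For $|z|\ge1$ let $E_z(p^n)=z^{-n}$ and $w=\omega/z$. Then $\cU E_z(p^n)=\chi(w)w^{-n}$, and Lemma~\ref{factor}$(i)$ gives
\begin{equation}\label{geom}
\bH E_z(bp^l)=\chi(w)\frac{\theta(bw)}{\theta(b)}\,w^{-l}.
\end{equation}
Put $\zeta_j=-p^j/b$. If $\cH_bg$ converges, then $\wh g_b$ converges absolutely for $0<|w|\le\omega$. For large $j$ we can therefore define the \emph{alternating moments}
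\[
\alpha_j(g)=\wh g_b(\zeta_j)=\sum_{l\in\Z}(-p^j/b)^l\,g(bp^l).
\]

\begin{theorem}\label{second}
Let $g$ be any function on $bp^\Z$ for which $\cH_bg$ converges. Then $\bH\cH_bg$ converges and equals $g$ on $bp^\Z$ if and only if the sequence $\alpha_j(g)$ is negligible.
\end{theorem}

\begin{proof}
Let $f=\cH_bg$ and $\eta(w)=\theta(b)\wh g_b(w)/\theta(bw)$. The function $\eta$ is meromorphic in $0<|w|<\omega$, with at most simple poles at the $\zeta_j$. By \eqref{quasi}, $|\theta'(-p^j)|=p^{-j(j+1)/2}|\theta'(-1)|$, so
\begin{equation}\label{res}
|\Res_{\zeta_j}\eta|=c\,p^{j(j+1)/2}|\alpha_j(g)|
\end{equation}
with $c$ independent of $j$. Fix $R>1$ such that $\theta(-z)\theta(b\omega/z)$ has no zeros in $1<|z|\le R$.

\emph{Sufficiency.} For $|z|>1$ put $\Psi(z)=\chi(z)\eta(\omega/z)$, and define
\[
f_0(p^n)=\frac1{2\pi\ii}\oint_{|z|=R}\Psi(z)z^{-n-1}\,dz .
\]
We move the contour to the circles $|z|=Rp^{-J}$. Note that $\chi(z)=(p)_\infty(\omega/z)_\infty(p/z)_\infty/\theta(-z)$. By \eqref{circle}, both $\chi(z)$ and $1/\theta(b\omega/z)$ are $O(C^Jp^{J^2/2})$ on these circles. By Lemma~\ref{domain}$(ii)$ and $\frac14l^2-Jl=(\frac l2-J)^2-J^2$, we have $\wh g_b(\omega/z)=O(\varepsilon^Jp^{-J^2})$ there, for every $\varepsilon>0$. So the integrals over these circles tend to zero.

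The poles crossed are $z=p^{-j}$ with $j\ge1$, and $z_j=\omega/\zeta_j$ with $|z_j|>1$. The residue of $\chi(z)z^{-n-1}$ at $p^{-j}$ is $-a_jp^{j(j+1)/2}(-p^n)^j$. Comparison with \eqref{Taylor} gives
\begin{equation}\label{expansion}
f(p^n)=f(0)+f_0(p^n)+\sum_{|z_j|>1}d_jz_j^{-n},\qquad d_j=z_j^{-1}\Res_{z_j}\Psi .
\end{equation}
By \eqref{res}, $|d_j|\le C^jp^{j^2}|\alpha_j(g)|$ for large $j$. As $\alpha_j(g)$ is negligible, the function $\sum_j|d_j||z_j|^{-n}$ is bounded for $n\ge0$. For $n=-l$ it is $O(\varepsilon^lp^{-l^2/4})$ for every $\varepsilon>0$, again by completing the square. By Lemma~\ref{domain}$(i)$, $\bH f$ converges, and $\bH$ may be applied to \eqref{expansion} termwise and under the integral sign.

Now use \eqref{geom}. The constant term contributes nothing, since $\chi(\omega)=0$. The terms $z_j^{-n}$ contribute nothing on $bp^\Z$, since $\theta(b\zeta_j)=0$. Finally, $\chi(z)\chi(\omega/z)=1$ gives
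\[
\bH f_0(bp^l)=\frac1{2\pi\ii}\oint_{|w|=\omega/R}\wh g_b(w)w^{-l-1}\,dw=g(bp^l).
\]

\emph{Necessity.} Suppose that $\bH f$ converges and equals $g$ on $bp^\Z$, and put $h=\cU f$. We first show that $h(p^{-i})$ is negligible. Since $f$ is entire, Lemma~\ref{estimate} with $N=0$ applies to its part supported on $n\ge0$. The generating function of the transform of this part thus converges at every $\omega p^j$. By \eqref{kappa} and Lemma~\ref{domain}$(i)$, the other part contributes at most
\[
Cp^{i(i-1)/2}\sum_{l\ge1}\omega^{-l}p^{l(l-1)/2}|f(p^{-l})|\le Cp^{i(i-1)/2}.
\]

Let $h_0(p^n)$ be the Laurent coefficients of $\eta$ on $|w|=\omega/R$. By \eqref{mult}, $\cL h_0=g$ on $bp^\Z$. Put $e=h-h_0$. By Lemma~\ref{factor}$(i)$, the function $\Phi=\theta\cdot\cL e$ is holomorphic on $\C^*$ and vanishes on $bp^\Z$. Hence
\[
\Phi(v)=\theta(-v/b)\sum_{j\in\Z}\psi_jv^{-j}
\]
with a Laurent series converging on $\C^*$. In particular $\psi_j$ is negligible. We have $|e(p^n)|\le C(R/\omega)^n$ for $n<0$, so $|\Phi(v)|\le C\theta(\omega|v|/R)$ for $|v|\ge1$. By \eqref{circle} and \eqref{quasi}, the last series grows at most polynomially on a geometric sequence of large circles. Thus $\psi_j=0$ for all sufficiently negative $j$. Comparing coefficients of $v^{-n}$ gives
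\[
e(p^n)=\sum_j\psi_j'\,\zeta_j^{-n},\qquad\psi_j'=p^{j(j-1)/2}(-b)^{-j}\psi_j .
\]
For large $|w|$, therefore,
\[
\sum_{n<0}h(p^n)w^n-\sum_{n<0}h_0(p^n)w^n=\sum_j\frac{\psi_j'\,\zeta_j}{w-\zeta_j}.
\]
The first sum is holomorphic on $\C^*$. The second continues into $0<|w|<\omega/R$ as $\eta(w)-\sum_{n\ge0}h_0(p^n)w^n$. Hence $\Res_{\zeta_j}\eta=-\psi_j'\zeta_j$ for large $j$. By \eqref{res}, $|\alpha_j(g)|$ is a constant times $b^{-j}|\psi_j|$, and so is negligible.
\end{proof}

\begin{corollary}\label{maximal}
Let $W_b$ be the space of all $g$ on $bp^\Z$ such that $\cH_bg$ converges and $\alpha_j(g)$ is negligible. Then $\cH_b$ and $\bH$ are mutually inverse between $W_b$ and $\cH_bW_b$. Every $g$ with $\bH\cH_bg=g$ lies in $W_b$, and every $f$ with $\cH_b\bH f=f$ lies in $\cH_bW_b$.
\end{corollary}

\begin{proof}
Only the last claim is not immediate from Theorem~\ref{second}. If $\cH_b\bH f=f$, then $g=\bH f$ satisfies $\bH\cH_bg=g$. So $g\in W_b$ and $f=\cH_bg$.
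\end{proof}

\section{Inversion of the Fourier transform on $\R^m_q$}\label{inv}

From now on, everything applied to a $k$-th component is taken with $\nu=\nu_k$ and $\omega=\omega_k=q^{m+2k}$. We have $|f_k(p^n)|\le q^{-nk}\|f(q^n)\|$. So $f\in\cX$ implies $f_k\in X_{\nu_k}$ for all $k$, and $\bF^\pm f$ is defined.

\begin{definition}
The transform $\cF_b^\pm g$ \emph{converges absolutely in the ball of radius $\rho$} if
\[
\sum_{k\ge0}r^k\,\frac{\theta(b)}{\theta(b\omega_k)}\sum_{l\in\Z}\omega_k^l\,|K_2(bp^lr^2)|\,|g_k(bp^l)|<\infty\qquad\text{for all }0<r<\rho .
\]
\end{definition}

Thus the radial integral and the sum over the spherical components converge together.

\begin{theorem}\label{main}
Let $f\in\cX$, for instance $f\in L^\sigma$ with $1\le\sigma<\infty$. Let $g=\bF^\pm f$ and $0<\rho\le\infty$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $f$ is analytic in the ball of radius $\rho$.
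\item[$(ii)$] $\cF_b^\mp g$ converges absolutely in that ball for two different lattices $bp^\Z$.
\item[$(iii)$] For every $b>0$, $\cF_b^\mp g$ converges absolutely in that ball, and
\[
\cF_b^\mp\bF^\pm f(r)=f(r)\qquad\text{for all } r\in q^\Z,\ r<\rho .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The phases $(\pm\ii)^k$ cancel, so we may take $g_k=\bH f_k=\cL h_k$ with $h_k=\cU f_k$.

Assume $(i)$, in the form \eqref{analytic}. Let $r<\rho$ with $q^N<r<q^{N-1}$. The constant in Lemma~\ref{estimate} does not depend on $\nu$. Combining that lemma with Lemma~\ref{factor}$(ii)$ gives
\[
\sum_kr^kM_b(g_k;r^2)\le\sum_kr^kM(h_k;r^2)
\le C\sum_{k,i}|c_{k,i}|\,r^{k+2i}+C\sum_{n<N}\|f(q^n)\|\sum_k(r/q^n)^k .
\]
The right-hand side is finite, because $r/q^n\le r/q^{N-1}<1$ and $f\in\cX$. By monotonicity in $r$, the sums on the left are finite for all $r<\rho$. This gives absolute convergence. Lemmas~\ref{factor}$(ii)$ and \ref{invol} give $\cH_bg_k(p^n)=\cU h_k(p^n)=f_k(p^n)$ for $q^n<\rho$. So $(iii)$ holds, and $(iii)$ implies $(ii)$.

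Assume $(ii)$ for $b_1$ and $b_2$. Given $r<\rho$, apply Lemma~\ref{lower} with $\tau r^2<\rho^2$. The set $Y$ and the constant do not depend on $k$. Absolute convergence at the finitely many radii $r\sqrt y$, $y\in Y$, therefore gives
\begin{equation}\label{total}
\sum_kr^kM_b(g_k;r^2)<\infty\qquad(r<\rho,\ b=b_1,b_2).
\end{equation}
By Lemma~\ref{two}, $M(h_k;s)<\infty$ for all $k$ and all $s<\rho^2$. As before, this implies $f_k(p^n)=\cH_{b_1}g_k(p^n)$ for $q^n<\rho$. Let $c_{k,i}$ be the Taylor coefficients of $\cH_{b_1}g_k$. By \eqref{Mb} and \eqref{Taylor}, $\sum_i|c_{k,i}|r^{2i}\le M_{b_1}(g_k;r^2)$. Now \eqref{total} gives \eqref{analytic}.
\end{proof}

The functions \eqref{V} are entire and have bounded support on the lattice. The inversion theorem of \cite{Co} is therefore a special case of $(i)\Rightarrow(iii)$ with $\rho=\infty$.

\begin{remark}
The theorem does not extend to $L^\infty$. The constant function $1$ is entire, but $\bF^\pm1=0$ by \eqref{geom} with $z=1$.
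\end{remark}

The number of lattices in $(ii)$ cannot be reduced.

\begin{proposition}\label{onelattice}
For each $b>0$ there is a radial function $f\in L^1\cap L^2$ such that $\bF^\pm f$ has finite support on $bp^\Z$, while $\cF_b^\mp\bF^\pm f$ differs from $f$ in every ball.
\end{proposition}

\begin{proof}
Take $k=0$, so that $\omega=q^m$. Let $P$ be the monic polynomial whose zeros are those of $\theta(bw)$ in $\omega\le|w|\le1$. Put $\eta(w)=\theta(b)P(w)/\theta(bw)$. The function $\chi(z)\eta(\omega/z)$ is holomorphic in an annulus $\omega-\varepsilon<|z|<1$. Let $f(p^n)$ be its Laurent coefficients there. Absolute convergence at $z=\omega$ and $z=\sqrt\omega$ shows that $f\in L^1\cap L^2$.

By \eqref{mult}, $\wh{\cU f}=\eta$ on $\omega<|w|<1$. Hence the generating function of $\bH f$ on $bp^\Z$ is the polynomial $P$, and $\cH_b\bH f$ is entire. If it agreed with $f$ in some ball, Lemma~\ref{estimate} would show that $\wh{\cU f}$ converges in $0<|w|<1$. This is impossible, because $\eta$ has a pole at $\zeta_j$ for all large $j$.
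\end{proof}

\section{The Fourier transform on the Hilbert space $L^2$}\label{hilb}

By Lemma~\ref{factor}$(i)$, the components of $\bF^\pm f$ are meromorphic on $\C^*$, with at most simple poles on $-p^\Z$. The Plancherel measure lives on this complex domain. Put $\ell=\log(1/p)$, let $dA$ be the area measure, and define
\[
d\lambda(v)=\frac{|\theta(v)|^2\,e^{-(\log|v|)^2/\ell}}{2\pi\sqrt{\pi\ell}\;|v|^3}\,dA(v).
\]
By \eqref{quasi}, $\lambda$ is invariant under $v\mapsto pv$.

\begin{definition}
The space $\cB$ consists of the families $g=(g_k)_{k\ge0}$ such that each $\theta g_k$ is a holomorphic function $\C^*\to\cS_k$ and
\[
\|g\|_\cB^2=\sum_{k\ge0}q^{\nu_k^2/2}\int_{\C^*}|g_k(v)|^2\,|v|^{k+m/2}\,d\lambda(v)<\infty .
\]
\end{definition}

For $\theta g$ holomorphic on $\C^*$, define $\Pi_Ng$ by deleting the powers $v^j$, $j>N$, from the Laurent series of $\theta g$ and dividing by $\theta$ again.

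\begin{theorem}\label{Planch}
\begin{itemize}
\item[$(i)$] $\bF^\pm$ is a unitary operator from $L^2$ onto $\cB$.
\item[$(ii)$] The space $\bF^\pm\overline{\mathcal V}$ is dense in $\cB$. For every $b$, the restriction of $\cF_b^\mp$ to it extends by continuity to the inverse of $\bF^\pm$.
\item[$(iii)$] Every $f\in\cX$, analytic or not, is recovered from $g=\bF^\pm f$ by
\[
f_k(p^n)=(\mp\ii)^k\lim_{N\to\infty}\cH_b\Pi_Ng_k(p^n)\qquad(b>0).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We have $\|f\|_{L^2}^2=\sum_k\sum_n\omega_k^n|f_k(p^n)|^2$. On the circle $|w|=\sqrt\omega$ we have $\omega/w=\overline w$ and $|\chi(w)|=1$. By \eqref{mult}, $\cU$ is therefore a unitary involution for the norm $(\sum_n\omega^n|f(p^n)|^2)^{1/2}$, as shown in \cite{KS}.

By \eqref{Lap}, every $g$ with $\theta g$ holomorphic on $\C^*$ equals $\cL h$ for a unique $h$. Use polar coordinates with $x=\log|v|$, and Parseval's identity on circles:
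\begin{align*}
\int_{\C^*}|\cL h(v)|^2|v|^{\nu+1}d\lambda(v)
&=\frac1{\sqrt{\pi\ell}}\sum_np^{n(n+1)}|h(p^n)|^2\int_\R e^{-x^2/\ell+(\nu-2n)x}\,dx\\
&=\sum_np^{n(n+1)-(\nu-2n)^2/4}|h(p^n)|^2=q^{-\nu^2/2}\sum_n\omega^n|h(p^n)|^2 .
\end{align*}
Since $\bH=\cL\cU$, summing over $k$ proves $(i)$.

On $p^\Z$, the function $(p^Nu)_\infty$ is nonzero exactly for $u\le p^{1-N}$. Polynomials are dense in the $L^2$-space of a finite measure with compact support in $\R$. Hence $\overline{\mathcal V}$ is dense in $L^2$. Theorem~\ref{main} gives $\cF_b^\mp\bF^\pm=\mathrm{id}$ on $\overline{\mathcal V}$, and $(ii)$ follows from $(i)$.

For $(iii)$, let $h=\cU f_k$ and let $h^N$ be its part supported on the $p^n$ with $n\ge-N$. Then $\Pi_N\bH f_k=\cL h^N$. By Lemma~\ref{invol}, $M(h^N;s)<\infty$ for all $s$. Lemma~\ref{factor}$(ii)$ gives $\cH_b\cL h^N=\cU h^N$, which tends to $f_k$ on $p^\Z$ by Lemma~\ref{invol}.
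\end{proof}

One might hope for a Plancherel identity in which the momentum is also integrated over a real lattice. The following sharp bounds rule this out.

\begin{proposition}\label{real}
Let $\|f\|_\nu^2=\sum_n\omega^n|f(p^n)|^2$ and $\|g\|_{\nu,b}^2=\sum_l(bp^l)^{\nu+1}|g(bp^l)|^2$. Then
\[
b^{\frac{\nu+1}2}\frac{|\theta(-b\sqrt\omega)|}{\theta(b)}\,\|f\|_\nu\ \le\ \|\bH f\|_{\nu,b}\ \le\ b^{\frac{\nu+1}2}\frac{\theta(b\sqrt\omega)}{\theta(b)}\,\|f\|_\nu ,
\]
and both constants are best possible. In particular, $\bH$ is never a multiple of an isometry. For fixed $b$, the upper constant is comparable to $q^{-\nu^2/4}$. Hence, for $m\ge2$, $\bF^\pm$ is not bounded from $L^2$ to the $L^2$-space of any lattice.
\end{proposition}

\begin{proof}
The operator $\cU$ is unitary. By \eqref{mult}, $\cL$ acts as multiplication by $\theta(bw)/\theta(b)$ on the circle $|w|=\sqrt\omega$. By the product in \eqref{theta}, $|\theta(bw)|$ has its maximum at $w=\sqrt\omega$ and a strictly smaller minimum at $w=-\sqrt\omega$. This gives the sharp bounds.

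The upper constant is $\varphi(\frac{\nu+1}2)$, where $\varphi(t)=b^t\theta(bp^t)/\theta(b)$. By \eqref{quasi}, the function $p^{t(t-1)/2}\varphi(t)$ has period $1$, and it is continuous and positive. So $\varphi(\frac{\nu+1}2)\asymp p^{-(\nu^2-1)/8}\asymp q^{-\nu^2/4}$. For $m\ge2$ all $\cS_k$ are nonzero, and $\nu_k\to\infty$.
\end{proof}

\begin{remark}
Of the quantum sphere we have used only the orthogonal decomposition into the spaces $\cS_k$. All results therefore also hold for the $O(m)$-invariant $q$-Fourier transform on undeformed Euclidean space from \cite[Section 8]{Co}, with $\cS_k$ replaced by the classical spherical harmonics.
\end{remark}

\end{document}
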